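# Chirality transitions in the $J_1$-$J_3$ model over the whole helical range and in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $\Gamma$-limit at the surface scaling of the $J_1$-$J_3$ spin model in any dimension $d\ge2$, on any bounded Lipschitz domain, with $J_1/J_3$ varying in the whole helical interval $(0,4)$. Inside the interval, every chirality wall has finite energy. At both endpoints only curl-free chiralities survive, and the limit is explicit. At the endpoint $0$ the upper bound requires the wall width to be $o(1/|\log (J_1/J_3)|)$, and we prove that in the plane this condition is necessary.

## 1. Introduction

When ferromagnetic and antiferromagnetic couplings compete, a magnet may order in helices. Domains of different handedness, or chirality, can then coexist, separated by thin walls. A basic lattice model with this behaviour assigns to $u\colon\mathbb Z^d\to\mathbb S^1$ the energy
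$$-J_1\sum_{j,k}u(j)\cdot u(j+e_k)+J_3\sum_{j,k}u(j)\cdot u(j+2e_k).$$
Its ground states are helical when $\alpha=J_1/J_3\in(0,4)$. Write $\alpha=4\cos\theta$. Up to constants and boundary terms, the energy is
$$\frac12\sum_{j,k}\big|u(j+e_k)-2\cos\theta\,u(j)+u(j-e_k)\big|^2,$$
which vanishes on the helices $u_a(j)=e^{i\theta a\cdot j}$, $a\in\{-1,1\}^d$. We ask for the cost of a partition into these $2^d$ phases as the lattice spacing $\lambda_n$ tends to zero.

For chains, Cicalese and Solombrino [7] treated the regime $\alpha_n\to4$. Scilla and Vallocchia [14] treated fixed $\alpha$, with angles between neighbours restricted to $[-\pi/2,\pi/2]$. The planar problem was solved by Cicalese, Forster and Orlando [5] for $\alpha_n\to4$ and thin walls, on simply connected $BVG$ domains, a proper subclass of the Lipschitz domains. Their limit is finite only on curl-free chiralities. Ginster, Koser and Zwicknagl [10] found the limit for $\alpha_n\to4$ when the wall width stays positive, together with scaling laws under incompatible boundary conditions. A model with a further coupling is studied near its transition point in [6].

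Away from the transition point, the closest result we know in dimension greater than one is that of Bach, Cicalese, Kreutz and Orlando [3] for a different system, the antiferromagnetic $XY$ model on the triangular lattice. On the physical side, walls carrying vortices in helimagnets are described in [12].

We extend the theorem of [5] to all dimensions, to all bounded Lipschitz domains, and to all limits of $\alpha_n$ in $[0,4]$. The wall width is $\varepsilon_n=\lambda_n/(\sin\theta_n\cos\theta_n)$, and we assume that it vanishes. There are three regimes.

- If $\alpha_n\to4$, the limit is $\frac12|D\chi|(\Omega)$ on curl-free chiralities $\chi$.
- If $\alpha_n\to\alpha\in(0,4)$, the curl constraint disappears. Walls satisfying it have a one-dimensional optimal structure. The other walls have a finite cost, which diverges as $\alpha$ approaches either endpoint.
- If $\alpha_n\to0$, the constraint returns. The limit is again $\frac12|D\chi|(\Omega)$, provided $\varepsilon_n|\log\alpha_n|\to0$. In the plane, the conclusion is false whenever this condition fails.

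The last condition arises because, for small $\alpha$, the lattice splits into $2^d$ weakly coupled sublattices. A triple junction of optimal walls then forces a sublattice vortex. We do not identify the $\Gamma$-limit when the cost of this vortex is not negligible.

Compactness is proved in [5] through an angular lifting. We use instead that the energy is a quadratic form with a $2^d$-dimensional kernel, whose unimodular elements are exactly the helices. This gives a rigidity estimate, uniform in $\theta$, which we use as the estimate of [9] is used in elasticity. A discrete version of the Modica–Mortola trick gives the sharp lower bound at both endpoints at once. In the interior we follow the general scheme of [3], but join spin fields by the averaged projections of Hardt, Kinderlehrer and Lin [11]. At the endpoints we adapt Poliakovsky's method of optimized mollification [13], which is also used in [5].

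## 2. The model and main results

### 2.1. Basic notation

We regard $\mathbb S^1$ as a subset of $\mathbb C$ and set $\mathcal P=\{-1,1\}^d$. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Unless stated otherwise, constants do not depend on $\theta$ or $n$. For $BV$ functions we follow [2].

Let $a\neq b$ in $\mathcal P$ and $\nu\in\mathbb S^{d-1}$. The function $\chi_{a,b,\nu}$ equals $a$ on $\{x\cdot\nu>0\}$ and $b$ elsewhere. We fix an open unit cube $Q^\nu=Q^{-\nu}$, centred at $0$, with a face orthogonal to $\nu$.

The triple $(a,b,\nu)$ is *compatible* if $a-b$ is parallel to $\nu$. In that case we write
$$a=\bar a+\tau\xi,\qquad b=\bar a-\tau\xi,\qquad \xi=|\xi|\nu\in\{-1,0,1\}^d,\qquad\tau=\pm1.\tag{2.1}$$
There are $|\xi|^2$ indices $k$ with $\xi_k\ne0$, and $\bar a_k=0$ for these. A map $\chi\in BV(\Omega;\mathcal P)$ is curl-free if and only if almost all its jumps are compatible. Then
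$$\sum_k|D_k\chi_k|=|D\chi|.\tag{2.2}$$

### 2.2. Discrete functions

For $\theta\in(0,\pi/2)$ put $s=\sin\theta$, $c=\cos\theta$ and $\gamma=\pi/2-\theta$. Define
$$\nabla_ku(j)=u(j+e_k)-u(j),\qquad L_ku(j)=u(j+e_k)-2c\,u(j)+u(j-e_k).$$
A *spin field* is a map $u\colon\mathbb Z^d\to\mathbb S^1$. Its energy in $U\subset\mathbb R^d$ is
$$E_\theta(u;U)=\frac12\sum_{k=1}^d\ \sum_{[j-e_k,\,j+e_k]\subset U}|L_ku(j)|^2 .$$
Its angles $\omega_k(j)\in[-\pi,\pi)$ and its chirality are given by
$$e^{i\omega_k(j)}=u(j+e_k)\overline{u(j)},\qquad \chi_k(j)=\frac{\sin(\omega_k(j)/2)}{\sin(\theta/2)}.$$

### 2.3. Assumptions on the model

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $\alpha_n=4\cos\theta_n\in(0,4)$, and assume
$$\theta_n\to\theta_\infty\in[0,\pi/2],\qquad \varepsilon_n:=\frac{\lambda_n}{\sin\theta_n\cos\theta_n}\to0 .$$
We often drop the index $n$ from these parameters. The scaled energy is
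$$H_n(u;U)=\frac{\lambda_n^{d-1}}{\kappa(\theta_n)}E_{\theta_n}(u;U/\lambda_n),\qquad \kappa(\theta)=\frac{4cs^3}{1+2c^2}.$$
The chirality $\chi_n$ of a spin field $u_n$ is regarded as a function that is constant on the cells $\lambda_n(j+[0,1)^d)$.

For $\theta\in(0,\pi/2)$ define
$$\sigma_\theta(a,b,\nu)=\inf\ \liminf_{n\to\infty}\frac{E_\theta(u_n;T_nQ^\nu)}{\kappa(\theta)\,T_n^{d-1}}.\tag{2.3}$$
The infimum is over all $T_n\to\infty$ and all $u_n$ whose chiralities, at spacing $1/T_n$, converge to $\chi_{a,b,\nu}$ in $L^1(Q^\nu)$. At the endpoints set
$$\sigma_0(a,b,\nu)=\sigma_{\pi/2}(a,b,\nu)=\begin{cases}\frac12|a-b|&\text{if $(a,b,\nu)$ is compatible,}\\+\infty&\text{otherwise.}\end{cases}$$
Finally, let
$$H(\chi)=\int_{J_\chi}\sigma_{\theta_\infty}(\chi^+,\chi^-,\nu_\chi)\,d\mathcal H^{d-1}\quad\text{for }\chi\in BV(\Omega;\mathcal P),$$
and $H=+\infty$ otherwise.

### 2.4. The main results

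**Theorem 2.1.** *Under the assumptions above, the following hold.*

*(i) (Compactness) If $H_n(u_n;\Omega)\le C$, then a subsequence of $\chi_n$ converges in $L^1(\Omega)$ to some $\chi$ with $H(\chi)<\infty$.*

*(ii) (liminf inequality) If $\chi_n\to\chi$ in $L^1_{\rm loc}(\Omega)$, then $H(\chi)\le\liminf_n H_n(u_n;\Omega)$.*

*(iii) (limsup inequality) If $\alpha_n\to0$, assume also that $\varepsilon_n|\log\alpha_n|\to0$. For every $\chi$ with $H(\chi)<\infty$ there are spin fields $u_n$ with $\chi_n\to\chi$ in $L^1(\Omega)$ and $H_n(u_n;\Omega)\to H(\chi)$.*

Let $W(\omega,\omega')=\frac12|e^{i\omega}+e^{-i\omega'}-2c|^2$. This function is symmetric, and $\frac12|L_ku(j)|^2=W(\omega_k(j),\omega_k(j-e_k))$. The cost of a wall in a chain is
$$\sigma^{\rm 1d}_\theta=\frac1{\kappa(\theta)}\inf\Big\{\sum_{l=1}^NW(\omega^l,\omega^{l-1}):\ N\in\mathbb N,\ \omega^0=-\theta,\ \omega^N=\theta\Big\}.$$

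**Theorem 2.2.** *Let $\theta\in(0,\pi/2)$ and $\varrho(\theta)=\theta^2/\sqrt{\log(2/\cos\theta)}$. Then $\sigma_\theta$ is upper semicontinuous in $\nu$, and*
$$1+\frac{|(a-b)\wedge\nu|}{\varrho(\theta)}\lesssim\sigma_\theta(a,b,\nu)\lesssim\frac1{\kappa(\theta)} .$$
*For compatible triples, $\sigma_\theta(a,b,\nu)=\frac12\sigma_\theta^{\rm 1d}|a-b|$.*

**Theorem 2.3.** *Let $d=2$, $0\in\Omega$, $\alpha_n\to0$ and $\liminf_n\varepsilon_n|\log\alpha_n|>0$. Let*
$$\chi=\nabla\max\{x_1+x_2,\ x_1-x_2,\ -x_1-x_2\}.$$
*Then $\liminf_nH_n(u_n;\Omega)>H(\chi)$ whenever $\chi_n\to\chi$ in $L^1(\Omega)$.*

Passing to subsequences shows that, for $d=2$, the additional assumption in Theorem 2.1(iii) is necessary and sufficient.

**Remark 2.4.** The main theorem of [5] is the case $d=2$, $\theta_\infty=0$, with $\Omega$ a simply connected $BVG$ domain. The normalization there is $\sqrt2(1-c)^{3/2}\sim\frac38\kappa$, which produces the constant $\frac43$. That paper omits some interactions near $\partial\Omega$. This makes no difference, since our lower bounds and $L^1_{\rm loc}$ compactness use only compact subsets of $\Omega$.

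## 3. Preliminary results on spin fields

### 3.1. Pointwise estimates

For $a=\pm1$ and spin fields $u,g$ we have
$$|\omega_k-\theta a|\simeq|e^{i\omega_k}-e^{i\theta a}|\simeq s|\chi_k-a|,\tag{3.1}$$
$$c(1-c)|1-\chi_k(j)^2|=c|\cos\omega_k(j)-c|\le|L_ku(j)|,\tag{3.2}$$
$$|L_k(ug)(j)|\le|L_ku(j)|+|g(j+e_k)-g(j-e_k)|+2c|\nabla_kg(j)|,\tag{3.3}$$
$$|u(j+2e_k)-e^{2i\theta a}u(j)|\le|L_ku(j+e_k)|+2c|e^{i\omega_k(j)}-e^{i\theta a}|.\tag{3.4}$$
Here (3.1) holds because $|\omega_k\pm\theta|\le3\pi/2$. For (3.2), as in [5], the number $r=|u(j+e_k)-2cu(j)|$ satisfies $|r-1|\le|L_ku(j)|$, $r\le3$ and $r^2-1=4c(c-\cos\omega_k)$. The last two inequalities follow by expanding $L_k$.

Given $\omega,\omega'$, put
$$\omega_\pm=\tfrac12(\omega\pm\omega'),\qquad X=\cos\omega_+-c\cos\omega_-,\qquad Y=c\sin\omega_-.$$
Then
$$e^{i\omega}+e^{-i\omega'}-2c=2e^{i\omega_-}(X+iY),\qquad W=2X^2+2Y^2.\tag{3.5}$$

**Lemma 3.1.** *Let $F(\omega)=\frac{2c}{1+2c^2}\big[(1-2c^2)\sin\omega+\frac c2\sin2\omega\big]$. Then*
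$$F(\omega)-F(\omega')=4XY+\mathcal R=W-2(X-Y)^2+\mathcal R,\qquad|\mathcal R|\le8c|Y|W.\tag{3.6}$$
*In particular $|F(\omega)-F(\omega')|\le W+6W^{3/2}$. Moreover, if $|\chi_k|\le2$ and $a=\pm1$, then*
$$|F(\omega_k)/\kappa-a/2|\lesssim|\chi_k-a|.\tag{3.7}$$

*Proof.* The addition formulas give
$$F(\omega)-F(\omega')=\frac{4Y}{1+2c^2}\big[(1-2c^2)\cos\omega_++c\cos\omega_-(2\cos^2\omega_+-1)\big].$$
After substituting $\cos\omega_+=X+c\cos\omega_-$, the bracket becomes
$$(1+2c^2)X+2c\cos\omega_-\,(X^2-Y^2)-4XY^2.$$
Each of the last two terms is at most $cW$ in modulus, which proves (3.6).

Next, $F(\pm\theta)=\pm\kappa/2$ and $F'(\omega)=\frac{2c}{1+2c^2}(\cos\omega-c)(1+2c\cos\omega)$. Hence $|F'|\lesssim cs^2$ where $|\chi_k|\le2$, and (3.7) follows from (3.1). ∎

### 3.2. Rigidity of helices

Set $\ell=\lceil2\cdot3^d/(sc)\rceil$, so that $\lambda\ell\simeq\varepsilon$.

**Proposition 3.2.** *Let $Q$ be a closed lattice cube with $3\ell$ sites per side. For every spin field $u$ there are $a\in\mathcal P$ and $\beta\in\mathbb R$ such that*
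$$\sum_{j\in Q}|u-e^{i\beta}u_a|^2+\sum_k\sum_{j,\,j+e_k\in Q}|\chi_k-a_k|^2\le\frac{C(d)}{s^4c^2}\,E_\theta(u;Q).$$

*Proof.* Let $N=3\ell$. Let $\|\cdot\|$ be the $\ell^2$ norm on $Q$ divided by $N^{d/2}$, and put $\eta^2=N^{-d}s^{-4}c^{-2}E_\theta(u;Q)$.

*Step 1: the linear estimate.* Every $f$ on $\{0,\dots,N-1\}$ splits as $f=g+r$, where $Lg=0$ and
$$r(l)=\sum_{0<l'<l}\frac{\sin((l-l')\theta)}s\,Lf(l').$$
The kernel is bounded by $1/s$ and its increments by $\sqrt2$. Apply this on each line in direction $k$ to any $f$ with $L_kf=L_ku$. We get
$$\|r\|\lesssim\eta,\qquad\|\nabla_kr\|\lesssim s\eta.\tag{3.8}$$
The orthogonal projections $P_k$ onto $\ker L_k$ act on different variables. Therefore $v=P_1\cdots P_du$ has the form $\sum_{a\in\mathcal P}A_au_a$, and
$$\|u-v\|\le\sum_k\|u-P_ku\|\lesssim\eta.$$

*Step 2: the constraint.* Consider the families $(u_a)_{a\in\mathcal P}$ and $(e^{2i\theta m\cdot j})_{m\in\{-1,0,1\}^d}$. By summing geometric series, distinct members of either family have inner product at most $1/(Nsc)\le\frac123^{-d}$. So, in either family, the norm of a linear combination is comparable to the norm of its coefficients.

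Since $\|v\|\le1$, it follows that $|A|\lesssim1$ and $|v|\lesssim1$. As $|u|=1$, we get $\||v|^2-1\|\lesssim\eta$. The coefficients of $|v|^2-1$ are
$$B_m=\sum_{b-a=2m}A_b\overline{A_a}-\delta_{m0},$$
so $|B|\lesssim\eta$.

Let $\mathcal M$ be the set of vectors $A$ with exactly one nonzero entry, of modulus one. We claim that $\operatorname{dist}(A,\mathcal M)\lesssim|B|$.

If $B=0$, then $A\neq0$. Let $b$ and $a$ maximize and minimize a generic linear functional on the support of $A$. If $a\ne b$, then $B_{(b-a)/2}=A_b\overline{A_a}\ne0$, which is impossible. Thus $B=0$ implies $A\in\mathcal M$, and by compactness it suffices to prove the claim near $\mathcal M$.

Suppose that $|A_a|$ is close to $1$ and that the vector $A'$ of the other entries is small. For $b\ne a$ we have $2a-b\notin\mathcal P$, so
$$B_{(b-a)/2}=A_b\overline{A_a}+O(|A'|^2).$$
Hence $|A'|\lesssim|B|$, and $B_0$ then controls $|A_a|-1$. This proves the claim. Consequently $f=u-e^{i\beta}u_a$ satisfies $\|f\|\lesssim\eta$ for suitable $a,\beta$.

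*Step 3: the chirality.* Split $f=g+r$ in direction $k$. On each line, $g$ is a combination of the almost orthogonal functions $e^{\pm i\theta j_k}$. Hence $\|\nabla_kg\|\lesssim s\|g\|\lesssim s\eta$, and (3.8) gives $\|\nabla_kf\|\lesssim s\eta$. Finally,
$$|e^{i\omega_k}-e^{i\theta a_k}|=|f(\cdot+e_k)-e^{i\theta a_k}f|\le|\nabla_kf|+\theta|f|,$$
and we conclude by (3.1). ∎

### 3.3. Averaged projections

We use a lattice version of the argument of [11]. For $z\in\mathbb C$ with $|z|<\frac14$, define $\Pi_z\colon\overline B_1\to\mathbb S^1$ as follows. If $|G|\ge\frac12$, set $\Pi_zG=G/|G|$. Otherwise, project $G$ radially from $z$ onto $\partial B_{1/2}$ and then normalize, with the convention $\Pi_zz=1$.

Since $|\nabla\Pi_z(G)|\lesssim|G-z|^{-1}$, we have $|\Pi_zG-\Pi_zG'|\lesssim\min\{1,|G-G'|/|G-z|\}$. Integration gives
$$\int_{|z|<1/4}|\Pi_zG-\Pi_zG'|^2\,dz\lesssim\delta^2\log\frac4\delta\qquad\text{if }|G-G'|\le\delta\le2.\tag{3.9}$$
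Also, $|\Pi_zG-1|\lesssim|G-1|$.

## 4. Proof of compactness and of the liminf inequality

Throughout this section $H_n(u_n;\Omega)\le C$.

**Proposition 4.1.** *A subsequence of $\chi_n$ converges in $L^1(\Omega)$ to some $\chi\in BV(\Omega;\mathcal P)$. Along it, $|D\chi|(\Omega)\le C(d)\liminf_nH_n(u_n;\Omega)$.*

*Proof.* Tile $\mathbb Z^d$ by cubes $Q$ with $\ell$ sites per side, and let $Q^*$ be the concentric cube with $3\ell$ sites per side. On $Q$, let $\bar\chi_n$ be the phase that Proposition 3.2 gives for $Q^*$. If adjacent cubes $Q,Q'$ have different phases, comparing the two estimates on $Q$ yields
$$\ell^d\lesssim s^{-4}c^{-2}\big(E_\theta(u_n;Q^*)+E_\theta(u_n;Q'^*)\big).$$
Since $\ell s^4c^2\simeq\kappa$, for $U\Subset\Omega$ and large $n$ we obtain
$$|D\bar\chi_n|(U)+\frac1\varepsilon\int_U|\chi_n-\bar\chi_n|^2\,dx\le C(d)\,H_n(u_n;\Omega).\tag{4.1}$$
This gives compactness in $L^1_{\rm loc}$ and the bound on $|D\chi|$.

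By (3.2), $\chi_n$ is bounded in $L^4$ outside a $C\lambda$-neighbourhood of $\partial\Omega$. That neighbourhood contributes $O(\lambda/s)=O(\varepsilon)$ to the $L^1$ norm. Hence the convergence holds in $L^1(\Omega)$. ∎

From now on $\chi_n\to\chi$. We extend $\varrho$ continuously by $\varrho(0)=\varrho(\pi/2)=0$.

**Proposition 4.2.** *We have $|\operatorname{curl}\chi|(\Omega)\le C(d)\,\varrho(\theta_\infty)\liminf_nH_n(u_n;\Omega)$.*

*Proof.* Fix $k\ne l$ and $\zeta\in C_c^\infty(\Omega)$, evaluated at the points $\lambda j$. Write $E=E_\theta(u_n;\Omega/\lambda)$. After passing to a subsequence realizing the liminf, we may assume that one of the following cases holds.

*Case 1: $\theta_n\le\pi/3$.* We count vortices as in [5]. The circulation $V=\nabla_k\omega_l-\nabla_l\omega_k$ is bounded and takes values in $2\pi\mathbb Z$. Where $V\ne0$, one of the four angles has modulus at least $\pi/2$. By (3.2), this happens on at most $CE$ plaquettes meeting the support of $\zeta$. By (3.1), $\omega/\theta\to\chi$ in $L^1$. Summation by parts gives
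$$\Big|\int(\chi_k\partial_l\zeta-\chi_l\partial_k\zeta)\Big|=\lim_n\frac{\lambda^{d-1}}\theta\Big|\sum V\zeta\Big|\lesssim\theta_\infty^2\|\zeta\|_\infty\lim_nH_n .$$

*Case 2: $\theta_n\ge\pi/3$.* For $j\in2\mathbb Z^d$, let $\tilde\omega_k(j)$ be the angle from $u_n(j)$ to $-u_n(j+2e_k)$. Since $-e^{\pm2i\theta}=e^{\mp2i\gamma}$, (3.4) shows that $-\tilde\omega/(2\gamma)\to\chi$ in $L^1_{\rm loc}$. Here we use $\lambda^dE/c^2\lesssim\varepsilon$. Moreover,
$$|e^{i\tilde\omega_k(j)}-1|\le|L_ku_n(j+e_k)|+2c,\qquad 2c\le1.\tag{4.2}$$

Let $V$ now be the circulation of $\tilde\omega$. Consider a plane of $2\mathbb Z^d$ in the directions $e_k,e_l$, and let $E'$ be the energy of the interactions lying in it. By (4.2), the set $\mathcal V$ of its sites with $V\zeta\ne0$ has at most $CE'$ elements. Put
$$\psi=\Big(1-\frac{\log(1+\operatorname{dist}(\cdot,\mathcal V))}{\log(2/c)}\Big)_+ .$$
Then $\psi=1$ on $\mathcal V$, the support of $\psi$ has at most $CE'/c^2$ sites, and $\sum|\nabla\psi|^2\lesssim E'/\log(2/c)$. By (4.2), the sum of $\tilde\omega_k^2+\tilde\omega_l^2$ over the sites adjacent to the support of $\zeta\psi$ is at most $CE'$.

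Summation by parts and the Cauchy–Schwarz inequality now give
$$\Big|\sum V\zeta\Big|=\Big|\sum V\zeta\psi\Big|\lesssim E'\Big(\frac{\|\zeta\|_\infty}{\sqrt{\log(2/c)}}+\varepsilon\|\nabla\zeta\|_\infty\Big).$$
We conclude by summing over the planes and multiplying by $\lambda^{d-1}/\gamma\simeq\lambda^{d-1}/\kappa$. ∎

**Lemma 4.3.** *If $\theta_\infty\in\{0,\pi/2\}$, then for every open $U\subset\Omega$,*
$$\liminf_nH_n(u_n;U)\ge\tfrac12\sum_k|D_k\chi_k|(U).$$
*If $\theta_n\equiv\theta$, the same holds with the right-hand side multiplied by $\sigma_\theta^{\rm 1d}$.*

*Proof.* We may assume that $\chi_n\to\chi$ a.e. By Fatou's lemma and slicing [2, Theorem 3.103], it suffices to consider a segment in direction $e_k$ at whose ends $\chi_{n,k}$ tends to $-1$ and $1$. Let $\Sigma_n$ be the sum of the terms $W$ along it.

At the endpoints $\kappa\to0$. Either $\Sigma_n\ge\kappa$, or every term is at most $\kappa$. In the latter case Lemma 3.1 gives $(1+6\sqrt\kappa)\Sigma_n\ge(1-o(1))\kappa$.

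For constant $\theta$, append the angles $\mp\theta$ at the two ends. This costs $o(1)$, so $\Sigma_n\ge\kappa\sigma^{\rm 1d}_\theta-o(1)$. ∎

In the interior of the range we cannot simply replace $\theta_n$ by $\theta_\infty$, because that creates a bulk error. The next lemma corrects the spin field accordingly.

**Lemma 4.4.** *Let $\theta=\theta_\infty\in(0,\pi/2)$ and $U\Subset\Omega$. There are spin fields $u_n'$ whose chiralities, computed with $\theta$, converge to $\chi$ in $L^1(U)$, and such that*
$$E_\theta(u_n';U/\lambda)\le E_{\theta_n}(u_n;U/\lambda)+o(\lambda^{1-d}).$$

*Proof.* Constants may depend on $\theta$. Let $t=\theta-\theta_n$, and choose $N\to\infty$ with $N|t|\le1$ and $N\lambda\to0$. Let $\rho_N$ be a probability weight on $\mathbb Z^d\cap B_N$ with $\rho_N\lesssim N^{-d}$ and $|\nabla\rho_N|\lesssim N^{-d-1}$. Put
$$G(j)=\sum_{j'}\rho_N(j-j')\,e^{it\bar\chi_n(j')\cdot j},\qquad m(j)=N^{-d}\#\{j'\in B_{2N}(j):\bar\chi_n(j')\ne\bar\chi_n(j)\}.$$
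By (4.1) on a slightly larger set, $\sum_{U/\lambda}m\lesssim N\lambda^{1-d}$. Write $a=\bar\chi_n(j)$. Since $\nabla_k\rho_N$ has sum zero,
$$|G(j+e_k)-e^{ita_k}G(j)|\lesssim m(j)/N,\qquad |G(j)|,\ |G(j+e_k)|\ge1-Cm(j).$$
Where $Cm\le\frac12$, the map $\Pi_z$ acts as $G/|G|$, which is Lipschitz and commutes with rotations. At the other sites we apply (3.9) with $\delta\simeq1/N$. Thus, for some $z$, the field $g=\Pi_zG$ satisfies
$$\sum_{j,k}|g(j+e_k)-e^{it\bar\chi_{n,k}(j)}g(j)|^2\lesssim\frac{\log N}{N^2}\sum m=o(\lambda^{1-d}).\tag{4.3}$$

Let $u_n'=u_ng$. By (4.1) and (4.3), up to errors with square sum $o(\lambda^{1-d})$, the difference $L^\theta_ku_n'-gL_k^{\theta_n}u_n$ at $j$ equals
$$g(j)\sum_\pm(e^{\pm ita_k}-1)\big(u_n(j\pm e_k)-e^{\pm i\theta_na_k}u_n(j)\big).$$
Its square sum is $O(t^2\lambda^{1-d})$ by (4.1). This proves the energy bound. Convergence of the chiralities follows from (3.1) and (4.3). ∎

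*Proof of Theorem 2.1(i) and (ii).* By Proposition 4.1 it suffices to prove (ii), and we may assume that the energies converge to a finite limit. At the endpoints, $\chi$ is curl-free by Proposition 4.2, and we conclude by Lemma 4.3 and (2.2).

In the interior, fix $U\Subset\Omega$. By Lemma 4.4 we may take $\theta_n\equiv\theta$. We use the blow-up method [8]. Let $\mu$ be a weak* limit of the energy measures in $U$. At $\mathcal H^{d-1}$-a.e. $x_0\in J_\chi\cap U$, the density of $\mu$ with respect to $\mathcal H^{d-1}|_{J_\chi}$ is $\lim_{r\to0}r^{1-d}\mu(x_0+rQ^\nu)$, and $\chi(x_0+r\,\cdot)\to\chi_{\chi^+,\chi^-,\nu}$.

Translate $u_n$ by a lattice point nearest to $x_0/\lambda_n$ and take a diagonal sequence with $T=r/\lambda_n\to\infty$. This sequence is admissible in (2.3), so the density is at least $\sigma_\theta(\chi^+,\chi^-,\nu)$. Integrate and let $U\uparrow\Omega$. ∎

## 5. Proof of the limsup inequality

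### 5.1. The interior of the helical range

Let $\theta=\theta_\infty\in(0,\pi/2)$. In the constructions, constants may depend on $\theta$. Fix $(a,b,\nu)$, and let $u^\beta$ equal $u_a$ where $j\cdot\nu>0$ and $e^{i\beta}u_b$ elsewhere.

**Lemma 5.1.** *For every $\eta>0$ there are arbitrarily large $T$ with the following property. For each $\beta$ there is a spin field $w^\beta$, equal to $u^\beta$ outside $(T-10)Q^\nu$, with*
$$E_\theta(w^\beta;TQ^\nu)\le(\sigma_\theta(a,b,\nu)+\eta)\,\kappa T^{d-1}.$$

*Proof.* Take $T=T_n$ and $u_n$ optimal in (2.3) up to $\eta$, and let $g=u^\beta\overline{u_n}$. By (3.1), the sum of $|\nabla g|$ over $(1-\eta)TQ^\nu$ is $o(T^d)$, uniformly in $\beta$.

Fix $N\ge10$, and divide the region between $(1-2\eta)TQ^\nu$ and $(1-\eta)TQ^\nu$ into concentric layers of width $N$. On some layer, together with its two neighbours, both $\sum|\nabla g|$ and the energy of $u_n$ are $o(T^{d-1})$.

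Let $\zeta$ increase from $0$ to $1$ outwards across this layer, with $|\nabla\zeta|\lesssim1/N$. Set
$$G=1+\zeta(g-1),\qquad w^\beta=u_n\,\Pi_zG.$$
By (3.3) and (3.9), for some $z$ the interactions meeting the layer cost at most
$$o(T^{d-1})+C\sum|\nabla G|^{3/2}\le o(T^{d-1})+CT^{d-1}N^{-1/2}.$$
In the region enclosed by the layer, $w^\beta=u_n$. Beyond it, $w^\beta=u^\beta$, which costs at most $C\eta T^{d-1}$. Take $N$ large and rename $\eta$. ∎

*Proof of Theorem 2.1(iii) for $\theta_\infty\in(0,\pi/2)$.*

*Step 1: flat walls.* Fix $\eta$ and $T$ as in the lemma. Suppose that $\chi$ jumps from $b$ to $a$ across a flat face $\Sigma$ with normal $\nu'$, where $|\nu'-\nu|\le1/T$. Start from $u^\sharp(j)=e^{i\theta_n\chi(\lambda j)\cdot j}$.

Take a grid of mesh $T+2\sqrt d$ in $\nu^\perp$, aligned with $Q^\nu$. Lift it along $\nu$ to $\Sigma/\lambda$ and round to lattice points $j_0$. The cubes $j_0+TQ^\nu$ are disjoint. In each of them, replace $u^\sharp$ by
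$$e^{i\theta_na\cdot j_0}\,w^\beta(j-j_0),\qquad\beta=\theta_n(b-a)\cdot j_0 .$$
Near the boundary of the cube, this differs from $u^\sharp$ by $O(T|\theta_n-\theta|)=o(1)$, except at $O(T^{d-2})$ sites. Between the cubes, $O(T^{d-2})$ interactions per cube cross the wall. The scaled energy per unit area is therefore at most
$$\sigma_\theta(a,b,\nu)+\eta+C/T+o(1).$$
The chirality differs from $\chi$ only within distance $O(T\lambda)$ of $\Sigma$. In particular, $\sigma_\theta(a,b,\nu')\le\sigma_\theta(a,b,\nu)+\eta+C/T$, so $\sigma_\theta$ is upper semicontinuous.

*Step 2: polyhedral partitions.* Let $\chi$ have a polyhedral jump set in a ball $B\Supset\Omega$. Apply Step 1 with $\nu'=\nu$ on each face, omitting the cubes within distance $CT\lambda$ of its edges. The omitted parts have vanishing area, and $u^\sharp$ has bounded energy per unit area. Hence the $\Gamma$-limsup is at most $\int_{J_\chi\cap\overline\Omega}\sigma_\theta\,d\mathcal H^{d-1}$.

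*Step 3: general partitions.* Extend $\chi$ to $BV(B;\mathcal P)$ with $|D\chi|(\partial\Omega)=0$, by reflection in a bi-Lipschitz collar of $\partial\Omega$. By [4], every finite-valued $BV$ map on $B$ is a strict limit of polyhedral maps with values in the same finite set.

Apply this after identifying $\mathcal P$ with a basis of $\mathbb R^{2^d}$. Reshetnyak's continuity theorem [2] gives convergence of all surface integrals with bounded continuous densities in $(x,a,b,\nu)$. It therefore gives the limsup inequality for the bounded upper semicontinuous density $\mathbf 1_{\overline\Omega}\,\sigma_\theta$. Step 2 and a diagonal argument finish the proof. ∎

*Proof of Theorem 2.2.* Upper semicontinuity was just shown. The lower bound follows from Propositions 4.1 and 4.2 on $Q^\nu$. The upper bound follows by testing (2.3) with $u^\beta$.

For a compatible triple, Lemma 4.3 gives $\sigma_\theta\ge\sigma_\theta^{\rm 1d}|\xi|$. Conversely, let $v\colon\mathbb Z\to\mathbb S^1$ be an almost optimal chain whose angles pass from $-\tau\theta$ to $\tau\theta$, and set $u(j)=e^{i\theta\bar a\cdot j}v(\xi\cdot j)$. Then $|L_ku(j)|=|\xi_k||Lv(\xi\cdot j)|$. Each plane $\{\xi\cdot j=l\}$ has $1/|\xi|$ sites per unit area, so $\sigma_\theta\le\sigma^{\rm 1d}_\theta|\xi|$. ∎

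### 5.2. Mollification at the endpoints

Now let $\theta_\infty\in\{0,\pi/2\}$, so that $\lambda\ll\varepsilon$. Let $\chi\in BV(\Omega;\mathcal P)$ be curl-free and put $\mu=|D\chi|$. Up to a null set, $J_\chi$ splits into finitely many sets $J_\iota$, one for each *type* $\iota=(a,b,\xi)$ in (2.1).

Since $\Omega$ is Lipschitz, it admits a smooth, uniformly inward vector field $I\in C_c^\infty(\mathbb R^d;\mathbb R^d)$. After multiplying $I$ by a constant, we have $B_{3t}(x+tI(x))\subset\Omega$ whenever $t$ is small and $\operatorname{dist}(x,\Omega)\le t$. Given $R\ge1$, put
$$S_n(x)=x+R\varepsilon I(x),\qquad\Omega_n=\{\operatorname{dist}(\cdot,\Omega)<R\varepsilon\}.$$
A *local field* is a sequence of functions on $\Omega_n$ of the form
$$f_n(x)=\sum_{a\in\mathcal P}\int K_a(y)\,\mathbf 1_{\{\chi=a\}}(S_n(x)-\varepsilon y)\,dy,\qquad K_a\in C_c^\infty(B_R).$$
Its *value at the phase* $a$ is $f[a]=\int K_a$. We shall use finitely many kernels and choose $R$ afterwards. Constants may depend on these choices.

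Let $a(x)$ be a phase of largest volume in $B_{2R\varepsilon}(S_n(x))$, and let $m_n(x)$ be the volume fraction of the other phases there. Put $R'=R(2+\|I\|_\infty)$. For $x$ within distance $O(\lambda)$ of $\Omega$, we have
$$|f_n-f[a(x)]|+\varepsilon|\nabla f_n|+\varepsilon^2|\nabla^2f_n|\lesssim m_n(x)\quad\text{on }B_{\varepsilon/2}(x),\tag{5.1}$$
$$m_n(x)\lesssim\varepsilon^{1-d}\mu(B_{R'\varepsilon}(x)).\tag{5.2}$$
The second bound is Poincaré's inequality. Also, for a.e. $x\in\Omega$ we have $m_n(x)\to0$, and $a(x)=\chi(x)$ for large $n$.

At $x_0\in J_\iota$, the functions $f_n(x_0+\varepsilon y)$ converge in $C^2_{\rm loc}$ to a function of $t=\xi\cdot(y+RI(x_0))$, which we call the *profile*. For a fixed radial mollifier $\rho$, the kernels $K_a=a\rho$ define a local field $\tilde\chi_n$. Its profile is $\bar a+\tau\xi\,q(t)$, where $q$ is smooth, odd, and equal to $\pm1$ near $\pm\infty$.

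For one given type, we can prescribe all the values $f[a']$ together with any smooth profile equal to $f[b]$ near $-\infty$ and to $f[a]$ near $+\infty$. Indeed, start from $K_{a'}=f[a']\rho$. The desired profile differs from the resulting one by some $g\in C_c^\infty(\mathbb R)$. It remains to add to $K_a$ the product of $|\xi|g'(\xi\cdot y)$ with a mollifier on $\xi^\perp$.

The next lemma replaces simple connectedness.

**Lemma 5.2.** *If $|\beta_n|\varepsilon\to1$, there are smooth maps $\Phi_n\colon\Omega_n\to\mathbb R/2\pi\mathbb Z$ with*
$$\nabla\Phi_n=\beta_n(\tilde\chi_n+r_n),\qquad|r_n|+\varepsilon|\nabla r_n|\lesssim\varepsilon .$$

*Proof.* A bounded Lipschitz domain has finitely generated homology, and its inclusion in a suitable neighbourhood of its closure is a homotopy equivalence. So there are finitely many smooth closed $1$-forms $h_l$ near $\overline\Omega$, with integer periods, whose classes span $H^1(\Omega;\mathbb R)$.

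Write the class of $\beta_n\chi$ as $2\pi\sum t_l[h_l]$, and put $h=2\pi\sum(t_l-\lfloor t_l\rfloor)h_l$. This form is bounded in $C^1$ uniformly in $n$. The periods of $\beta_n\chi-h$ lie in $2\pi\mathbb Z$, so it is the gradient of a locally Lipschitz map $\Omega\to\mathbb R/2\pi\mathbb Z$.

Mollify this map with $\rho_\varepsilon$, using real liftings on balls, and compose with $S_n$. The result has gradient $\nabla S_n^T(\beta_n\tilde\chi_n-(\rho_\varepsilon*h)\circ S_n)$, which is of the required form. ∎

For a spin field $u$, define on the cell of each site $\lambda j\in\Omega$
$$D_n=\frac{1+2c^2}{8s^4c^2}\sum_k|L_ku(j)|^2,$$
and set $D_n=0$ elsewhere. Then $H_n(u;\Omega)\le\varepsilon^{-1}\int D_n$.

**Lemma 5.3.** *Let $D_n\ge0$ be supported in a fixed bounded set, with*
$$D_n(x)\le C_0\varepsilon^{1-d}\mu(B_{R'\varepsilon}(x))+o(\varepsilon)$$
*uniformly. Let $\Gamma\subset J_\chi$ be compact. Suppose that $D_n(x_0+\varepsilon y)\to D^{x_0}(\nu_\chi(x_0)\cdot y)$ for all $x_0\in\Gamma$ and all $y$. Then*
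$$\limsup_n\frac1\varepsilon\int D_n\le\int_\Gamma\int_{\mathbb R}D^{x_0}(t)\,dt\,d\mathcal H^{d-1}(x_0)+C_0|B_{R'}|\,\mu(\Omega\setminus\Gamma).$$

*Proof.* By subtracting the $o(\varepsilon)$ term and taking positive parts, we may discard it. With the convention $0/0=0$, Fubini's theorem gives
$$\frac1\varepsilon\int D_n=\int\!\!\int_{B_{R'}}\frac{D_n(x_0+\varepsilon y)}{\varepsilon^{1-d}\mu(B_{R'\varepsilon}(x_0+\varepsilon y))}\,dy\,d\mu(x_0).$$
The integrand is at most $C_0$. For $\mu$-a.e. $x_0$, the denominator tends to $|\chi^+-\chi^-|\,\mathcal H^{d-1}(B_{R'}(y)\cap\nu^\perp)$. The last factor is also the area of the section of $B_{R'}$ at height $\nu\cdot y$. Dominated convergence on $\Gamma$ concludes the proof. ∎

Fix $\eta>0$. In both constructions below, $C_0$ and $R'$ depend only on the kernels and on $I$. After fixing the kernels, we can therefore choose compact sets $\Gamma_\iota\subset J_\iota$ such that the last term in Lemma 5.3 is at most $\eta$ for $\Gamma=\bigcup\Gamma_\iota$. Since $|\xi|=\frac12|a-b|$, it then suffices to obtain
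$$\int_{\mathbb R}D^{x_0}\le(1+\eta)|\xi|\qquad\text{for }x_0\in\Gamma_\iota\tag{5.3}$$
and to take a diagonal sequence as $\eta\to0$.

### 5.3. The endpoint $\alpha=4$

Choose a smooth odd function $w_0$, equal to $\pm1$ near $\pm\infty$, with
$$\frac38\int_{\mathbb R}\big((1-w_0^2)^2+w_0'^2\big)\le1+\eta.$$
A truncation of $\tanh$ has this property. For each type, let $P_n^\iota$ be a local field with all values zero and with profile $\tau\int_{-\infty}^t(w_0-q)$ for that type. This profile has compact support because $w_0-q$ is odd and compactly supported.

Take smooth cut-offs $0\le\zeta_\iota\le1$ with disjoint supports and $\zeta_\iota=1$ on $\Gamma_\iota$. Apply Lemma 5.2 with $\beta_n=\theta/\lambda$, and set
$$\Psi_n=\Phi_n+\sum_\iota\zeta_\iota P_n^\iota,\qquad u_n(j)=e^{i\Psi_n(\lambda j)},\qquad w_n=\frac\lambda\theta\nabla\Psi_n .$$
Outside $\Omega_n$ the spins are arbitrary. Since $\lambda/\theta\sim\varepsilon$, (5.1) gives
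$$|w_n-a(x)|+\varepsilon|\nabla w_n|\le Cm_n(x)+C_\zeta\varepsilon\quad\text{on }B_{\varepsilon/2}(x).$$
The angle $\omega_k$ is $\theta$ times the mean of $w_{n,k}$ on the corresponding edge. Hence $\chi_n\to\chi$ boundedly and a.e.

In (3.5), $\omega_+$ is $\theta$ times a mean of $w_{n,k}$, and $\omega_-$ is $\theta\lambda/2$ times a mean of $\partial_kw_{n,k}$. Thus $|X|+|Y|\le\theta^2(Cm_n+C_\zeta\varepsilon)$. It follows that $D_n\le Cm_n+C_\zeta\varepsilon^2$, and Lemma 5.3 applies by (5.2).

At $x_0\in\Gamma_\iota$, the blow-ups of $w_n$ converge in $C^1_{\rm loc}$ to $w=\bar a+\tau\xi w_0(t)$. Therefore $X/\theta^2\to\frac12(1-w_k^2)$ and $Y/\theta^2\to\frac12\partial_kw_k$, so
$$D_n(x_0+\varepsilon y)\to\tfrac38|\xi|^2\big[(1-w_0^2)^2+w_0'^2\big](t).$$
Integration in the normal direction gives (5.3). ∎

### 5.4. The endpoint $\alpha=0$

Let $p=p(j)\in\{0,1\}^d$ be the class of $j$ modulo $2$, with classes added modulo $2$. Put $o_p(a)=\pi\sum_{a_k=-1}p_k$. Then
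$$u_a(j)=i^{\,j_1+\dots+j_d}\,e^{i(o_p(a)-\gamma a\cdot j)}.$$

*Step 1: one field for each type.* Choose a smooth $\psi$, equal to $0$ near $-\infty$ and to $\pi$ near $+\infty$, with
$$\frac12\int_{\mathbb R}\big(\tfrac14\psi'^2+\sin^2\psi\big)\le1+\eta.$$
A truncated solution of $\psi'=2\sin\psi$ has this property. For a given type, translate $\psi$ so that $\tau\int_{\mathbb R}(\cos\psi+q)=\pi/2$.

Let $\langle p\rangle\in\{0,1\}$ be the parity of $\xi\cdot p$. The profile
$$o_p(b)+\big(\langle p\rangle-\tfrac12\big)\psi(t)+\tau\int_{-\infty}^t(\cos\psi+q)$$
goes from $o_p(b)$ to $o_p(b)+\pi\langle p\rangle$, which equals $o_p(a)$ modulo $2\pi$. Let $P^\iota_{p,n}$ be a local field with this profile and with value $o_p(a')$ at every phase $a'\ne a$. Let $P^0_{p,n}$ be any local field with value $o_p(a')$ at every phase.

Apply Lemma 5.2 with $\beta_n=-\gamma/\lambda$. For each type, and also for $\iota=0$, set
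$$u_n^\iota(j)=i^{\,j_1+\dots+j_d}\exp\big(i(\Phi_n+P^\iota_{p(j),n})(\lambda j)\big).$$
By (5.1), near $x$ the ratio $g=u_n^\iota\overline{u_{a(x)}}$ satisfies
$$|\nabla_kg|\lesssim m_n+\varepsilon,\qquad|g(j+e_k)-g(j-e_k)|\lesssim c(m_n+\varepsilon).$$
So the chirality of $u_n^\iota$ tends to $\chi$, and (3.3) gives $D_n\lesssim m_n+\varepsilon^2$.

At $x_0\in\Gamma_\iota$, the blow-ups of $\Phi_n+P^\iota_{p,n}$ converge in $C^1_{\rm loc}$ to functions $\Psi_p$, after subtracting constants independent of $p$. Since $\lambda/\varepsilon\sim c$,
$$D_n(x_0+\varepsilon y)-\frac12\sum_k\big|\partial_k\Psi_{p+e_k}+e^{i(\Psi_p-\Psi_{p+e_k})}\big|^2\to0,$$
where $p$ is the class of the site in question.

If $\xi_k=0$, the two terms inside the modulus are $-b_k$ and $b_k$. If $\xi_k\ne0$, they are $-b_k\cos\psi\pm\frac12\psi'$ and $b_ke^{\pm i\psi}$. Thus $D_n(x_0+\varepsilon y)\to\frac12|\xi|^2(\frac14\psi'^2+\sin^2\psi)(t)$, and (5.3) holds for $u_n^\iota$.

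*Step 2: joining the fields.* Let $d_\iota=\operatorname{dist}(\cdot,\Gamma_\iota)$. Choose $r>0$ so that the sets $\{d_\iota\le2r\}$ are disjoint and each monotone function $t\mapsto\mu(\{d_\iota<t\})$ is differentiable at $r$. Let $\zeta_\iota$ be $(r+\varepsilon-d_\iota)/\varepsilon$ truncated to $[0,1]$. Put
$$G=1+\sum_\iota\zeta_\iota\big(u_n^\iota\overline{u_n^0}-1\big),\qquad u_n=u_n^0\,\Pi_zG .$$
Outside $\Lambda_n=\bigcup_\iota\{|d_\iota-r|<2\varepsilon\}$, the field $u_n$ agrees locally with one of the fields of Step 1. Near $\Gamma_\iota$ it agrees with $u^\iota_n$. Hence $\chi_n\to\chi$, and Lemma 5.3 applies to $D_n\mathbf 1_{\mathbb R^d\setminus\Lambda_n}$.

The values of $P^\iota_p$ and $P^0_p$ agree modulo $2\pi$ at every phase. So (5.1) gives
$$|G-1|\lesssim m_n,\qquad |G(j+e_k)-G(j-e_k)|\lesssim c\,m_n.$$
By (3.3), (3.9) and (5.2), for some $z$ we have
$$\frac1\varepsilon\int_{\Lambda_n}D_n\lesssim\varepsilon+\frac{|\log c|}\varepsilon\int_{\Lambda_n}m_n\lesssim\varepsilon+|\log c|\sum_\iota\mu(\{|d_\iota-r|<(2+R')\varepsilon\}).$$
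By the choice of $r$, this is $O(\varepsilon|\log c|)$, which tends to zero by assumption. The proof of Theorem 2.1 is complete. ∎

## 6. Necessity of the logarithmic condition

We use the following consequence of [1, Theorem 3.1]. Let $g_n$ be $\mathbb S^1$-valued maps on square lattices of spacing $\lambda_n$ in a fixed square. Suppose that $\sum|g_n(j)-g_n(j')|^2\le M|\log\lambda_n|$, the sum being over nearest neighbours. Then a subsequence of their vorticity measures converges in the flat norm, which is dual to compactly supported Lipschitz functions. The limit is an integer combination of Dirac masses of total variation at most $CM$. In particular, it is zero if $M$ is small.

*Proof of Theorem 2.3.* Suppose that, along a subsequence, $H_n(u_n;\Omega)\to\frac12|D\chi|(\Omega)$. By Lemma 4.3 and (2.2), the energy measures converge weakly* to $\frac12|D\chi|$. Write $Q_r=(-r,r)^2$. For small $r$ and large $n$ we get
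$$E_\theta(u_n;Q_{2r}/\lambda)\lesssim r/\varepsilon .\tag{6.1}$$

The potential of $\chi$ is convex, so $D_k\chi_k\ge0$. Multiply (3.6) by $\lambda/\kappa$ and by a cut-off function, and sum by parts. By (3.7), the terms containing $F$ and those containing $W$ have the same limit. Since $|\mathcal R|\le8c^2W$, we obtain
$$\sum_k\sum_{j\in Q_r/\lambda}(X-Y)^2=o(1/\varepsilon).\tag{6.2}$$

*Step 1: a field with vanishing vorticity.* Let $v(j)=i^{-j_1-j_2}u_n(j)$. For $j\in2\mathbb Z^2$ define
$$g=v(j)\,v(j+e_1+e_2)\,\overline{v(j+e_1)\,v(j+e_2)},\qquad Z_k=v(j+e_k)\overline{v(j)},\qquad h_k=gZ_k^2 .$$
Then $Z_k=-ie^{i\omega_k}\to\chi_k$ in measure. On a helix, $g=1$ and $h_k=1+O(c)$.

By hypothesis, $1/\varepsilon\lesssim|\log c|\le|\log\lambda|$. Apply Proposition 3.2 cube by cube, using (3.4) on each of the four factors of $g$. With (6.1), this gives on $Q_r/\lambda$
$$\sum|g(j+2e_k)-g(j)|^2\lesssim\frac r\varepsilon\lesssim r|\log\lambda|,\qquad\sum|h_k-1|^2\lesssim\frac1{\varepsilon c^2}+\frac{c^2}{\lambda^2}\lesssim\frac1{\varepsilon c^2}.\tag{6.3}$$
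Fix $r$ so small that the vorticity of $g$ tends to zero in the flat norm on $Q_r$.

*Step 2: good lines.* Call an even row $\{j_2=l\}$ *good* if the following hold inside $Q_r/\lambda$:

- the energy on the rows $l$ and $l+1$ is at most $Mc$;
- $\sum_{j_2=l}|h_2-1|^2\le M/c$;
- on the strip $|j_2-l|\le2/c$, the energy is at most $M$ and $\sum(X-Y)^2\le\eta_n$.

There are $\simeq r/(\varepsilon c)$ rows. By (6.1)–(6.3), the proportion of good rows is as close to one as we wish, provided $M$ is large and $\eta_n\to0$ slowly. Good columns are defined in the same way, with $h_1$.

We claim that $h_2\to1$ uniformly on good rows within $Q_{r/2}/\lambda$, and likewise $h_1\to1$ on good columns.

Let $j_n\in2\mathbb Z^2\cap Q_{r/2}/\lambda$ lie on good rows. For $p\in\{0,1\}^2$, let $v_p$ be the bilinear interpolation of $y\mapsto v(j_n+p+y/c)$, $y\in2c\mathbb Z^2$. We have
$$|v(j+e_k)-v(j-e_k)|\le|L_ku_n(j)|+2c.$$
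Hence the $v_p$ are bounded in $H^1_{\rm loc}(\mathbb R\times(-1,1))$, and their traces on $\{y_2=0\}$ are bounded in $H^1_{\rm loc}(\mathbb R)$. Along a subsequence they converge weakly to maps $e^{i\Psi_p}$ with $\Psi_p\in H^1_{\rm loc}$, and the traces converge locally uniformly.

By (3.5),
$$2e^{i\omega_-}(X-Y)=\overline{u_n}L_ku_n-(1-i)\,c\,(e^{2i\omega_-}-1).$$
Divide by $c$ and pass to the weak limit on the sites of class $p$. With $\psi=\Psi_{p+e_k}-\Psi_p$, we find
$$0=-2\big(e^{i\psi}\partial_k\Psi_{p+e_k}+1\big)-(1-i)(e^{2i\psi}-1).$$
Setting $f=\cos+\sin$, these equations become
$$\partial_k\Psi_p=-f(\Psi_p-\Psi_{p+e_k})\qquad\text{for all }p,k.\tag{6.4}$$
In particular the $\Psi_p$ are smooth.

Let $\Theta=\Psi_{00}+\Psi_{11}-\Psi_{10}-\Psi_{01}$, $A=\Psi_{00}-\Psi_{10}$ and $B=\Psi_{00}-\Psi_{01}$. Equality of the mixed derivatives of $\Psi_{00}$ gives
$$0=f'(A)\big(f(B)-f(B-\Theta)\big)-f'(B)\big(f(A)-f(A-\Theta)\big)=4\sin^2(\Theta/2)\sin(\Psi_{10}-\Psi_{01}).$$
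The same computation for $\Psi_{10}$ gives $\sin^2(\Theta/2)\sin(\Psi_{00}-\Psi_{11})=0$.

The limit of $h_2$ is $h=e^{i(\Psi_{01}-\Psi_{10}+\Psi_{11}-\Psi_{00})}$. On the open set where $\Theta\notin2\pi\mathbb Z$, the last two identities show that $h$ is locally constant. Where $\Theta\in2\pi\mathbb Z$, (6.4) gives $\partial_1\Psi_{01}=\partial_1\Psi_{00}$ and $\partial_1\Psi_{11}=\partial_1\Psi_{10}$. Thus $\partial_1h=0$ everywhere.

Since the rows are good, $h(\cdot,0)-1\in L^2(\mathbb R)$. Therefore $h(\cdot,0)=1$ and $h_2(j_n)\to1$. This proves the claim for rows, and columns are symmetric.

*Step 3: an odd degree.* Let $t=r/10$. Choose the vertical sides of a rectangle in $\pm(3t,4t)$ and its horizontal sides in $\pm(t,2t)$, independently and uniformly. Let $\deg$ be the total vorticity of $g$ in the rectangle, with vortices placed at the centres of the plaquettes.

The average of $\operatorname{sign}(\deg)$ times the indicator of the rectangle is compactly supported in $Q_r$ and has Lipschitz constant $O(1/t)$. Testing the vorticity against it shows that the mean of $|\deg|$ tends to zero. After rounding the sides to $2\lambda\mathbb Z$, we can therefore choose rectangles with four good sides, with $\deg=0$, and with $Z_k=\chi_k+o(1)$ at the corners.

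On a horizontal side, the increments of $g$, $h_2$ and $Z_2$ are $O(\sqrt c)$. Moreover $g=h_2\overline{Z_2}^{\,2}$ and $h_2\to1$ uniformly. Hence the phase change of $g$ along this side is $2\pi N+o(1)$, where the integer $N$ is odd exactly when $\chi_2$ differs at the two ends. On vertical sides the same holds with $\chi_1$.

At the upper right corner $\chi=(1,1)$, at the lower right corner $\chi=(1,-1)$, and at both left corners $\chi=(-1,-1)$. So $N$ is odd on the upper side and even on the other three. Thus $\deg$ is odd, a contradiction. ∎
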